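\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\df}{\mathsf d}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\allowdisplaybreaks[2]
\title{Mass-subcritical blow-up and the critical power for nonlinear Schr\"odinger systems in the one-dimensional Zhidkov space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
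We determine the critical power for global well-posedness with infinite mass on the line, among Hamiltonian systems that have the symmetries of the pure power Schr\"odinger equation. With finite mass the critical power is $5$. We show that on a nonzero background it is $3$. For every $3<p<5$ we construct a system of degree $p$ for which a Schwartz perturbation of a constant state blows up in finite time. The solution is an accelerating soliton that absorbs mass from the background. More generally, for data in $L^q$ with derivative in $L^2$, all systems of degree $p$ are globally well-posed if and only if $p\le 3+2/(q-1)$. The global existence statement includes the scalar focusing equation. The blow-up examples are vector valued, and the scalar problem above the critical power remains open.

\medskip\noindent\textbf{MSC 2020:} 35Q55 (primary), 35B44, 35B33, 35A01 (secondary).
\end{abstract}

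\section{Introduction}

The focusing nonlinear Schr\"odinger equation on the line,
\begin{equation}\label{eq:scalar}
 iu_t+u_{xx}+|u|^{p-1}u=0,
\end{equation}
is globally well-posed in $H^1(\R)$ for $1<p<5$ \cite{cazenave}. In this range a singularity would need an unbounded amount of mass, and mass is conserved. In the study of modulation instability \cite{BF} the data approach a nonzero constant, so the mass is infinite. The question is then whether the flow can gather an unbounded part of it in finite time. Athanassoulis \cite{A} recently proved that it cannot when $p=3$. We ask what happens in the rest of the mass-subcritical range.

Give $\C^m$ the real inner product $z\cdot z'=\operatorname{Re}\sum z_j\bar z'_j$. A \emph{potential of degree $p+1$} is a function $W:\C^m\to\R$ that is smooth away from the origin and satisfies $W(\lambda z)=|\lambda|^{p+1}W(z)$ for all $\lambda\in\C$. The associated \emph{system of degree $p$} is
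\begin{equation}\label{eq:system}
 iu_t+u_{xx}+\nabla W(u)=0,\qquad u:\R\times\R\to\C^m .
\end{equation}
Equation \eqref{eq:scalar} is the case $m=1$, $W=|z|^{p+1}/(p+1)$. Every such system has the phase, translation, Galilean and scaling symmetries of \eqref{eq:scalar}, and the corresponding conservation laws. For $p<5$ it is globally well-posed in $H^1$, by the same proof.

We take the data in the Zhidkov space \cite{zhidkov,gallo} and in its subspaces of slowly decaying functions,
\[
 X^1=\{v\in L^\infty(\R;\C^m):v_x\in L^2\},\qquad X^1_q=X^1\cap L^q,\quad 2\le q\le\infty,
\]
with norm $\|v\|_\infty+\|v\|_q+\|v_x\|_2$. Thus $X^1_2=H^1$ and $X^1_\infty=X^1$. The critical power in $X^1_q$ turns out to be
\[
 p_c(q)=3+\frac{2}{q-1},
\]
which decreases from $p_c(2)=5$ to $p_c(\infty)=3$.

\subsection{State of the art}
The local theory in Zhidkov spaces is due to Zhidkov and Gallo \cite{zhidkov,gallo}, and G\'erard \cite{gerard} treated the defocusing Gross--Pitaevskii equation in its energy space. For focusing equations on a background, Hennig et al.\ \cite{hennig} give lifespan estimates, and Chaichenets et al.\ \cite{chkp} prove global existence for the quadratic equation. The paper \cite{A} proves global well-posedness in $X^1$ for \eqref{eq:scalar} with $2\le p\le3$, and for smooth scalar nonlinearities whose potential is bounded above by $C(1+|u|^4)$. Its tool is a net mass transfer function, which we also use.

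For the cubic equation, integrability gives global solutions without any decay; see Kotani et al.\ \cite{kotani} for both signs and Klaus \cite{klaus} for the defocusing sign. Slowly decaying data of infinite mass have been studied by frequency decomposition and by energy methods \cite{VV,chkp-mod,DSS,schippa}. These works concern the cubic or the defocusing equation, or classes of data close to $L^2$. We know of no earlier example of finite-time blow-up for a mass-subcritical system \eqref{eq:system} with data in $X^1$.

Our construction follows a strategy of Tao \cite{tao}, who obtained blow-up for energy-supercritical defocusing systems. One first chooses densities and currents that obey the conservation laws, then a field that has them, and finally a potential. Tao's solutions are discretely self-similar and have a compactly supported forcing term. Ours are unforced, the equation is subcritical, and the singularity is fed from spatial infinity on a time scale much longer than the self-similar one.

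\subsection{Main results and the heuristic behind them}

\begin{theorem}[Mass-subcritical blow-up]\label{thm:blowup}
Let $3<p<5$ and $0\le\gamma<\frac{p-3}{p-1}$, and put
\[
 a=\frac{\frac12-\gamma}{\frac{p-3}{p-1}-\gamma}>1,\qquad x_*(t)=\frac{2}{a-1}|t|^{1-a}.
\]
There are a potential $W$ of degree $p+1$ on $\C^{26}$, a time $t_0<0$, and a smooth solution $u\in C([t_0,0);X^1)$ of \eqref{eq:system} with the following properties.

\smallskip\noindent\textup{(i)} For each $t$, $|u(t,x)|\le C_t\langle x\rangle^{-\gamma}$. If $\gamma=0$, there is a constant vector $e\ne0$ with $\nabla W(e)=0$ such that $u(t)-e$ is a Schwartz function.

\smallskip\noindent\textup{(ii)} As $t\uparrow0$,
\[
 |u(t,x_*(t))|\ge c|t|^{-\frac{2a}{p-1}},\qquad
 \|u_x(t)\|_2\asymp|t|^{-\frac{a(p+3)}{2(p-1)}},\qquad
 \int_{|x-x_*(t)|\le1}|u|^2\,dx\longrightarrow\infty .
\]
\end{theorem}

For $\gamma=0$ the blow-up takes place in the affine space $e+H^1$, the analogue of the smallest space considered in \cite{A}. By scaling, $e$ can be made a unit vector. Alternatively, the datum can be made arbitrarily small in $X^1$.

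The complementary result does not need homogeneity. We assume only
\begin{equation}\label{eq:H}
 W\in C^{2,1}_{\rm loc}(\C^m;\R),\qquad W(e^{i\vartheta}z)=W(z),\qquad |\nabla^2W(z)|\le C(1+|z|)^{p-1}.
\end{equation}
Every potential of degree $p+1\ge3$ satisfies \eqref{eq:H}.

\begin{theorem}[Global well-posedness up to the critical power]\label{thm:global}
Let $2<q\le\infty$ and $p\le p_c(q)$, and assume \eqref{eq:H}. For every $u_0\in X^1_q$, the system \eqref{eq:system} has a unique mild solution $u\in C(\R;X^1_q)$ with $u(0)=u_0$. On compact time intervals the flow is bounded and Lipschitz on bounded subsets of $X^1_q$.
\end{theorem}

\begin{corollary}[The critical power]\label{cor}
Let $2\le p<5$ and $2<q\le\infty$. All systems of degree $p$ are globally well-posed in $X^1_q$ if and only if $p\le p_c(q)$.
\end{corollary}

Indeed, $p>p_c(q)$ means $1/q<(p-3)/(p-1)$, so Theorem~\ref{thm:blowup} applies with $\gamma$ between these two numbers.

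\begin{remark}[Idea of the proof: a soliton that feeds on the background]
Put $\sigma=(p-1)/2$. A soliton of width $1/N$ has mass $M\asymp N^{2/\sigma-1}$ and binding energy of order $MN^2$. This is enough energy to move it at a speed of order $N$. Suppose it absorbs a fixed fraction of a background of density $x^{-2\gamma}$. At position $x_*$ it then has mass $M\asymp x_*^{1-2\gamma}$, so that
\[
 \dot x_*\asymp N\asymp x_*^{(1-2\gamma)\sigma/(2-\sigma)} .
\]
The soliton reaches infinity in finite time exactly when $\gamma<1-1/\sigma=(p-3)/(p-1)$. Its momentum must also grow. It gains momentum by emitting part of the absorbed mass backwards, as a free wave that we call the exhaust.

To make this exact, we fix the trajectory, the background and the exhaust explicitly. The conservation laws inside the soliton are linear equations for seven quadratic expressions in the field. We solve these equations, recover the field by the Nash--Moser theorem, and define $W$ near the range of the field. Theorem~\ref{thm:global} says that no solution gathers mass faster than this heuristic allows.
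\end{remark}

\subsection{Application to the scalar equation}
Theorem~\ref{thm:global} applies to \eqref{eq:scalar}. For $3<p<5$ it gives global solutions for all data with
\[
 u_0\in L^q,\qquad \partial_xu_0\in L^2,\qquad q=\frac{p-1}{p-3}.
\]
For the quartic equation, for example, $u_0\in L^3$ suffices. For general data in $X^1$ we obtain a lower bound on the rate of any singularity.

\begin{proposition}[Minimal blow-up rate]\label{prop:rate}
Let $3<p<5$ and assume \eqref{eq:H}. If a solution in $X^1$ has finite maximal time $T>0$, then
\[
 1+\int_0^t\|u_x(s)\|_2\,ds\ge c\,(T-t)^{-\frac{3(5-p)}{4(p-3)}},\qquad 0\le t<T .
\]
The solution of Theorem~\ref{thm:blowup} with $\gamma=0$ attains this rate.
\end{proposition}

\begin{remark}[What is not proved]
We do not decide whether the scalar equation \eqref{eq:scalar} blows up in $X^1$ for $3<p<5$. The potential in Theorem~\ref{thm:blowup} is built for the purpose. It vanishes near the direction of the background, and we do not control its sign. The theorem does show that a proof of global existence for \eqref{eq:scalar} with $p>p_c(q)$ must use some property that the systems \eqref{eq:system} lack. Scaling, Galilean invariance, the conservation laws and linear dispersive estimates are common to all of them.
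\end{remark}

\section{Functional framework}\label{sec:framework}

We write $S(t)=e^{it\partial_x^2}$. Throughout, $\chi$ is a smooth even cutoff with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$.

\begin{lemma}[Local theory, after \cite{gallo,gerard}]\label{lem:local}
For $v\in X^1$ we have $(S(t)-I)v\in C(\R;H^1)$, with $\|(S(t)-I)v\|_{H^1}\le C(1+|t|^{1/2})\|v_x\|_2$. Under \eqref{eq:H}, each $u_0\in X^1_q$ has a unique maximal mild solution. It continues, and depends on the datum in a Lipschitz way, as long as its $X^1_q$ norm stays bounded. It satisfies
\begin{equation}\label{eq:continuity}
 \partial_t|u|^2=-\partial_xj,\qquad j=2u_x\cdot iu .
\end{equation}
\end{lemma}
\begin{proof}
The first assertion follows from $|e^{-it\xi^2}-1|\le C|t|^{1/2}|\xi|$. Since $H^1\subset X^1_q$, it makes $S(t)$ a strongly continuous group on $X^1_q$. Phase invariance gives $\nabla W(0)=0$, so $v\mapsto\nabla W(v)$ is Lipschitz on bounded subsets of $X^1_q$. The contraction principle and Gronwall's inequality now apply. Identity \eqref{eq:continuity} follows from $\nabla W(z)\cdot iz=0$ after mollifying in $x$.
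\end{proof}

The next lemma describes the background and the exhaust.

\begin{lemma}[Two free waves]\label{lem:waves}
Let $-1\le t<0$, $\gamma\ge0$ and $1<\sigma<2$.

\smallskip\noindent\textup{(i)} If $|\psi^{(k)}|\le C_k\langle x\rangle^{-\gamma-k}$ for all $k$, then $|\partial_t^l\partial_x^kS(t)\psi|\le C_{k,l}\langle x\rangle^{-\gamma-2l-k}$. If also $\psi=x^{-\gamma}$ for $x\ge1$, then for such $x$
\[
 S(t)\psi=x^{-\gamma}\bigl(1+i\gamma(\gamma+1)t/x^2+O(t^2/x^4)\bigr),
\]
and the remainder bound is stable under $t\partial_t$ and $x\partial_x$.

\smallskip\noindent\textup{(ii)} The oscillatory integral
\[
 E(t,x)=\int_0^\infty e^{-ix\xi-it\xi^2}(1-\chi(\xi))\,\xi^{1/\sigma-1}\,d\xi
\]
is a smooth free solution. It decays rapidly, with all derivatives, as $x\to-\infty$. For $x\ge10$, with $\xi_*=x/(2|t|)$ and $\lambda=x^2/(4|t|)$,
\[
 E=\sqrt{i\pi}\,\xi_*^{1/\sigma}\lambda^{-1/2}e^{-i\lambda}\bigl(1+ic/\lambda+O(\lambda^{-2})\bigr)+E_1 .
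\]
Here $c$ is real, $O(\lambda^{-2})$ is a symbol in $\lambda$, and every derivative of $E_1$ is $O(x^{-\infty})$ uniformly in $t$. Moreover $\|E_x(t)\|_{L^2(-\infty,A)}\le C(A/|t|)^{1/\sigma+1/2}$ for $A\ge10$.
\end{lemma}
\begin{proof}
(i) Expand $S(t)\psi^{(k)}$ to order $n$ in $t$. The remainder is an integral of $S(t')\psi^{(2n+k)}$. For $|t'|\le1$ the group is bounded on the space of $f$ with $\langle x\rangle^\alpha f^{(\alpha')}\in L^2$ for $\alpha+\alpha'\le l$. Taking $n$ large gives the decay. Time derivatives are given by the equation, and Taylor's formula gives the expansion.

(ii) Let $\phi=-x\xi+|t|\xi^2$. Wherever $|\phi'|\ge c(|x|+|t|\xi)$, each integration by parts gains a factor $\xi^{-1}(|x|+|t|\xi)^{-1}$. This proves smoothness and the decay on the left. It also bounds the contribution $E_1$ of the region away from $\xi_*$. Near $\xi_*$ put $\xi=\xi_*\zeta$, so that $\phi=\lambda(\zeta-1)^2-\lambda$, and apply stationary phase to the real amplitude $\zeta^{1/\sigma-1}$. For the last bound, use Plancherel on $\xi\le2A/|t|$ and integrate by parts on $\xi\ge A/|t|$.
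\end{proof}

Let $\Omega$ be a real diagonal matrix. The \emph{Gram data} of a function $V(y,s)$ with values in $\C^m$ are the seven functions $\G(V)=(\rho,\tilde\rho,J,\tilde J,H,\Lambda,K)$ given by
\begin{equation}\label{eq:gram}
\begin{gathered}
 \rho=|V|^2,\qquad\tilde\rho=\Omega V\cdot V,\qquad J=V_y\cdot iV,\qquad \tilde J=V_y\cdot i\Omega V,\\
 H=V_s\cdot iV,\qquad\Lambda=V_s\cdot V_y,\qquad K=|V_y|^2 .
\end{gathered}
\end{equation}
We will need to prescribe them. Let $\Sigma=[-R,R]\times(\R/2\pi\Z)$, with coordinates $(y,\eta)$. Let $C_0^\infty(\Sigma)$ be the space of smooth functions that vanish to infinite order on $\partial\Sigma$. Graded by the $C^k$ norms, it is a tame Fr\'echet space \cite[II.1.3]{hamilton}. We use the Nash--Moser theorem in the following form \cite[Theorem III.1.1.3]{hamilton}.

\begin{quote}
\emph{Let $P$ be a smooth tame map from a neighbourhood of $0$ in a tame space to a tame space, with $P(0)=0$. Suppose that $DP(w)$ has a right inverse that is a smooth tame function of $w$ and of the right-hand side. Then $P$ maps each neighbourhood of $0$ onto a neighbourhood of $0$.}
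\end{quote}

\begin{lemma}[Prescribing Gram data]\label{lem:gram}
Define $\G$ by \eqref{eq:gram} with $\eta$ in place of $s$. Let $V\in C^\infty(\Sigma;\C^m)$. Assume that the ten vectors
\begin{equation}\label{eq:ten}
 V,\ \Omega V,\ V_y,\ V_\eta,\ V_{y\eta},\ iV,\ i\Omega V,\ iV_y,\ i\Omega V_y,\ iV_\eta
\end{equation}
are independent over $\R$ at every point. Assume also that $V_{yy}$ lies outside their span on some circle $y=y_0\in(-R,R)$. Then for every sufficiently small $g\in C_0^\infty(\Sigma;\R^7)$ there is $w\in C_0^\infty(\Sigma;\C^m)$ with $\G(V+w)=\G(V)+g$. One can take $w\to0$ as $g\to0$.
\end{lemma}
\begin{proof}
The map $w\mapsto\G(V+w)-\G(V)$ is smooth and tame. The hypotheses persist on a $C^2$ neighbourhood of $V$, the second one on a fixed band $|y-y_0|\le\varepsilon$. We construct a right inverse of the derivative at any point of this neighbourhood, which we again call $V$.

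As in Nash's argument \cite{nash}, we restrict the variation $h$ by $h\cdot iV=h\cdot i\Omega V=h\cdot V_\eta=0$. With $A=h\cdot V_y$, the product rule gives
\[
 D\G(V)h=\bigl(2h\cdot V,\ 2h\cdot\Omega V,\ -2h\cdot iV_y,\ -2h\cdot i\Omega V_y,\ -2h\cdot iV_\eta,\ A_\eta-2h\cdot V_{y\eta},\ 2A_y-2h\cdot V_{yy}\bigr).
\]
Fix a target $g$. For every $A\in C_0^\infty(\Sigma)$, exactly one such $h$ in the span of \eqref{eq:ten} has $h\cdot V_y=A$ and matches the first six entries of $g$. It has the form $h=h_0+Ae_1+A_\eta e_2$, where $h_0$ is linear in $g$ and all coefficients are smooth functions of the $2$-jet of $V$. The seventh entry becomes a transport equation
\[
 A_y+c_2A_\eta+c_1A=f,\qquad c_l=-e_l\cdot V_{yy},\qquad f=\tfrac12g_7+h_0\cdot V_{yy}.
\]
Let $A^\pm$ be its solutions with $A^\pm=0$ on $y=\pm R$. They exist on all of $\Sigma$, because the characteristics are graphs over $[-R,R]$. Each vanishes to infinite order on its initial circle. Differentiation, Gronwall's inequality and interpolation give
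\[
 \|A^\pm\|_{C^k}\le C_k\bigl(\|f\|_{C^k}+\|c\|_{C^k}\|f\|_{C^1}\bigr)
\]
when $\|c\|_{C^1}$ is bounded. Derivatives of $A^\pm$ with respect to $c$ solve equations of the same kind. Hence $A^\pm$ are smooth tame functions of $(c,f)$.

Patch $A^-$ and $A^+$ by a fixed cutoff in $y$ that varies only inside the band. The remaining error is in the seventh entry and is supported in the band. Remove it by adding to $h$ a multiple of the component of $V_{yy}$ orthogonal to \eqref{eq:ten}. This does not affect the other six entries. The resulting right inverse is smooth and tame, so the Nash--Moser theorem applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:blowup}}

We begin with the profile of the soliton. For a real vector function $U(y)$ and a diagonal matrix $\Omega$, whose entries we call frequencies, put
\[
 \df[U]=(p-1)\,\Omega U\cdot U+(|U|^2)''-(p+3)|U'|^2 .
\]
This expression is additive over components. It vanishes on a component $e^{\pm\alpha y}$ of frequency $\alpha^2$. The condition $\df[U]=0$ is the pointwise virial identity for a standing wave of a system of degree $p$.

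Given $\beta>0$, let $0<\alpha_1<\dots<\alpha_4$ be such that the $\alpha_l^2$ are consecutive elements of $\beta\Z-1$. Let $d(y)$ be smooth and even, with $d'>0$ for $y>0$ and $d(y)=|y|$ for $|y|\ge1$. Define eight functions
\begin{equation}\label{eq:blocks}
 U_l^\pm(y)=e^{-\alpha_l\,d(y\mp2)},\qquad\text{of frequency }\alpha_l^2,\quad l=1,\dots,4.
\end{equation}

\begin{lemma}[The profile]\label{lem:profile}
Let $\beta,\bar\omega>0$. There are $R>4$, a diagonal matrix $\Omega$ with entries in $\beta\Z-1$, and a Schwartz function $U:\R\to\R^{12}$ whose first eight components are \eqref{eq:blocks}, such that:
\begin{enumerate}
\item[\textup{(a)}] $U''=\Omega U$ for $|y|\ge R$, and components of nonpositive frequency vanish there;
\item[\textup{(b)}] $\df[U]=0$ on $\R$;
\item[\textup{(c)}] $|U|^2$ is even, and $\int\Omega U\cdot U=\bar\omega\int|U|^2$;
\item[\textup{(d)}] $U,\Omega U,U',\Omega U'$ are independent at every point, and $U''\notin\operatorname{span}(U,\Omega U,U')$ at $y=-2$.
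\end{enumerate}
\end{lemma}
\begin{proof}
Property (d) follows from \eqref{eq:blocks} alone. At each $y$, one of the two blocks $U^\pm$ consists of pure exponentials. On that block the four vectors form a Vandermonde system in the $\alpha_l$. At $y=-2$, a relation $U''\in\operatorname{span}(U,\Omega U,U')$ restricted to $U^+$ would force $U''=\Omega U$. This fails on $U^-$, which has a maximum there.

Let $\ell\ge1$ and $R=\ell+4$. Add an even component $r=e^{-\phi}$ of frequency $\alpha_1^2$, where $\phi'=\alpha_1+\zeta$ for $y\ge R-1$. Here $\zeta=e^{-1/(R-y)}$ for $y<R$, and $\zeta=0$ for $y\ge R$. Just below $R$,
\[
 \df[r]=r^2\bigl[(p-1)(\alpha_1^2-\phi'^2)-2\phi''\bigr]
 =r^2\zeta\bigl[2(R-y)^{-2}-(p-1)(2\alpha_1+\zeta)\bigr]>0,
\]
and the square root of this function is smooth across $R$.

Next add $Z_1=A\chi(2y/\ell)$, of frequency $-1$. Let $\df_1$, $M_1$, $Q_1$ be the values of $\df$, $\int|U|^2$, $\int\Omega U\cdot U$ for these ten components. The negative part of $\df[Z_1]$ has integral at most $(p-1+C\ell^{-2})\int Z_1^2$. Therefore
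\[
 Q_1+\frac1{p-1}\int(\df_1)_-\le C_\ell+C\ell^{-2}\int Z_1^2,
\]
with $C_\ell$ independent of $A$. Choose $\ell$, and then $A$, so large that the right side is less than $\bar\omega M_1$. The even function $\df_1$ is positive near the two ends of $(-R,R)$. So there is a nonzero even $\varphi\in C_c^\infty(-R,R)$ with
\[
 \df_1+(p-1)\varphi^2>0\ \text{ on }(-R,R),\qquad Q_1+\int\varphi^2<\bar\omega M_1 .
\]
Add $Z_2=\lambda\omega_*^{-1/2}\varphi$, with a large frequency $\omega_*\in\beta\Z-1$. Define $\lambda>1$ by $\lambda^2(1-\bar\omega/\omega_*)\int\varphi^2=\bar\omega M_1-Q_1$. This gives (c). As $\omega_*\to\infty$, $\lambda$ stays bounded and $\df[Z_2]=(p-1)\lambda^2\varphi^2+O(1/\omega_*)$, with the error supported in $\operatorname{supp}\varphi$. Hence, for large $\omega_*$, the total $\df_2=\df_1+\df[Z_2]$ is positive on $(-R,R)$, vanishes elsewhere, and has a smooth square root.

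Finally replace $r$ by the pair $r(\cos\psi,\sin\psi)$, where $\psi'=r^{-1}\sqrt{\df_2/(p+3)}$. This subtracts $(p+3)r^2\psi'^2=\df_2$ from $\df$, which gives (b). It preserves (a) and (c).
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:blowup}]
Step~1 passes to the frame of the soliton and writes down the conservation laws. Step~2 builds a field that solves the free equation outside the soliton. Step~3 corrects its Gram data so that the conservation laws hold exactly. Step~4 realizes the corrected data by a field, Step~5 defines the potential, and Step~6 verifies (i) and (ii).

\step{Step 1. The moving frame and the conservation laws.}
Put
\[
 \sigma=\frac{p-1}2\in(1,2),\qquad\kappa=\frac a{a-1},\qquad\beta=\kappa^2-1,\qquad\bar\omega=\frac{2(\kappa+1)}{2-\sigma}-1>0 .
\]
Take $U$ and $R$ from Lemma~\ref{lem:profile}, and write $\C^{26}=\C^2\oplus\C^{12}\oplus\C^{12}$. From now on $\Omega$ denotes the diagonal matrix that has entries $-1,-\kappa^2$ on $\C^2$ and equals the matrix of the lemma on each copy of $\C^{12}$. Its entries are $\beta\nu_j-1$ with $\nu_j\in\Z$. The torus $\T^2$ acts on $\C^{26}$ by $z_j\mapsto e^{i(\vartheta+\nu_j\vartheta')}z_j$. Our potential will be invariant under this action.

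For $t<0$ close to $0$ let
\[
 N=|t|^{-a},\qquad\theta=\frac{|t|^{1-2a}}{2a-1},\qquad\delta=a|t|^{2a-1},\qquad y=N(x-x_*),\qquad s=\log N .
\]
Then $\dot x_*=2N$, $\dot\theta=N^2$, $\dot N=\delta N^3$, $\delta=ae^{-(2-1/a)s}$ and $x=x_*(1+\delta y/(2\kappa))$. Write
\begin{equation}\label{eq:ansatz}
 u(t,x)=N^{1/\sigma}e^{iy}e^{i\theta(\Omega+1)}V(y,s).
\end{equation}
A direct computation gives $iu_t+u_{xx}=N^{2+1/\sigma}e^{iy}e^{i\theta(\Omega+1)}LV$, where
\[
 L=\partial_y^2-\Omega-\delta y+i\delta\bigl(\partial_s+y\partial_y+\tfrac1\sigma\bigr).
\]
For a $\T^2$-invariant potential of degree $p+1$, the system \eqref{eq:system} is therefore equivalent to
\begin{equation}\label{eq:reduced}
 LV+\nabla W(V)=0 .
\end{equation}

Define $\Phi$ and $\cC_1,\dots,\cC_4$ by the first equality in each of the following lines. The second equality follows from \eqref{eq:gram} and $2\,iV_s\cdot V_y=J_s-H_y$.
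\begin{align}
 (p+1)\Phi&=-LV\cdot V=K+\tilde\rho-\tfrac12\rho_{yy}+\delta(y\rho+yJ+H),\label{eq:Phi}\\
 \cC_1&=LV\cdot iV=J_y+\tfrac\delta2\bigl(\partial_s+y\partial_y+\tfrac2\sigma\bigr)\rho,\notag\\
 \cC_2&=LV\cdot i\Omega V=\tilde J_y+\tfrac\delta2\bigl(\partial_s+y\partial_y+\tfrac2\sigma\bigr)\tilde\rho,\notag\\
 \cC_3&=2(LV\cdot V_y+\Phi_y)=(2\Phi+K-\tilde\rho-\delta y\rho-\delta H)_y+\delta\bigl(\rho+J_s+\tfrac2\sigma J\bigr),\notag\\
 \cC_4&=2(LV\cdot V_s+\Phi_s)\notag\\
 &=(2\Lambda+\delta yH)_y+(2\Phi-K-\tilde\rho)_s-\delta y(\rho_s+J_s)+\bigl(\tfrac2\sigma-1\bigr)\delta H .\notag
\end{align}
If \eqref{eq:reduced} holds, then $\Phi=W(V)$ and all four $\cC_l$ vanish. These are the conservation laws for the two charges, the momentum and the energy. The right-hand sides are linear in the Gram data, so they make sense for any seven functions.

We write $f=O_k$ if every derivative of $f$ in $y$ and $s$ is $O(\delta^{k-\varepsilon})$ as $s\to\infty$, for every $\varepsilon>0$, uniformly on compact sets of $y$. We will use the following fact.
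\begin{equation}\label{eq:ode}
 \text{If $c\in\R$ and $f(s)=O_k$, then $(\partial_s+c)g=f$ has a solution $g=O_k$.}
\end{equation}
To see this, integrate from $s=\infty$ if $e^{cs}\delta^k$ decays exponentially, and from a fixed $s_0$ otherwise.

\step{Step 2. A field that is free outside the soliton.}
Put $\eta=1/s$ and
\[
 V^0(y,\eta)=(0,\ U(y)\cos\eta,\ U(y)\sin\eta).
\]
The slow rotation will let the potential read the time from the value of the field. It does not affect the Gram data: they are independent of $s$, with $J=\tilde J=H=\Lambda=0$. At $\delta=0$ they satisfy $2\Phi+K-\tilde\rho=-\df[U]/(p+1)=0$, so all four conservation laws hold at leading order.

\emph{The tails.} We construct $V^b$, with values in the last $24$ components, such that
\begin{equation}\label{eq:tails}
 LV^b=0\quad\text{for }|y|\ge R,\qquad V^b-V^0=O(\delta)\ \text{ in }\mathcal S(\R_y),
\end{equation}
where the bound also holds for all $s$-derivatives. Components of nonpositive frequency are left as in $V^0$. On the others, $\partial_y^2-\Omega$ is invertible on $\mathcal S(\R)$. Starting from $V^{(0)}=V^0$, define $V^{(k)}(y,\eta)$ by
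\[
 (\partial_y^2-\Omega)V^{(k+1)}=yV^{(k)}-i\bigl(-k(2-\tfrac1a)-\eta^2\partial_\eta+y\partial_y+\tfrac1\sigma\bigr)V^{(k)} .
\]
These functions are Schwartz in $y$ and smooth in $\eta$. A Borel sum of $\sum\delta^kV^{(k)}$ solves $LV=(\partial_y^2-\Omega)V^0$ up to an error that is $O(\delta^\infty)$ in $\mathcal S$, with all $s$-derivatives. The change of variables \eqref{eq:ansatz} and its inverse lose only powers of $|t|$. So in the original variables the error $f$ is $O(|t|^\infty)$ in $\mathcal S$, with all $t$-derivatives. The same is true of $i\int_t^0S(t-t')f(t')\,dt'$. Subtracting this function removes the error. Now \eqref{eq:tails} follows from Lemma~\ref{lem:profile}(a).

\emph{The waves.} Let $\psi_+$ be smooth and positive, equal to $|x|^{-\gamma}$ for $|x|\ge1$; for $\gamma=0$ take $\psi_+=1$. Let $b_\pm,b_e>0$. Let $\psi_-$ be smooth and positive, equal to $b_+\psi_+$ for $x\le-1$ and to $b_-\psi_+$ for $x\ge1$. The $\C^2$-valued free solutions
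\[
 u^+=(b_+S(t)\psi_+,\ 0),\qquad u^-=(S(t)\psi_-,\ b_eE)
\]
correspond under \eqref{eq:ansatz} to solutions $V^\pm$ of $LV=0$. The definitions of $a$ and $\kappa$ give
\[
 N^{-1/\sigma}x_*^{-\gamma}=c\,\delta^{1/2},\qquad\frac{|t|}{x_*^2}=c'\delta,\qquad
 \frac{x^2}{4|t|}=\beta\theta+(\kappa-1)y+c''\delta y^2,\qquad\frac{x_*}{2|t|}=(\kappa-1)N ,
\]
with positive constants $c,c',c''$. By Lemma~\ref{lem:waves}, each of the three nonzero components of $V^\pm$ therefore has the form
\begin{equation}\label{eq:waveform}
 c_0\,\delta^{1/2}e^{-i\xi y}\bigl(1+\delta(c_1y+ic_2+ic_3y^2)+O_2\bigr),\qquad c_1,c_2,c_3\in\R .
\end{equation}
Here $\xi=1$ for the two backgrounds and $\xi=\kappa$ for the exhaust. In each case the frequency is $-\xi^2$. Denote the three values of $|c_0|^2$ by $B_+,B_-,B_e$. They are fixed positive multiples of $b_+^2,b_-^2,b_e^2$.

Let $M^0=\int|U|^2$ and $Q^0=\bar\omega M^0$. Choose the amplitudes so that
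\[
 B_e=\frac{M^0}{\sigma\kappa(\kappa-1)},\qquad B:=B_+-B_-=\kappa B_e+\Bigl(\frac1\sigma-\frac12\Bigr)M^0 .
\]
With our value of $\bar\omega$, this gives the three balance relations
\begin{equation}\label{eq:balance}
 \bigl(\tfrac1\sigma-\tfrac12\bigr)M^0=B-\kappa B_e,\qquad
 \bigl(\tfrac1\sigma-\tfrac12\bigr)Q^0=\kappa^3B_e-B,\qquad
 M^0=2\kappa^2B_e-2B .
\end{equation}

Let $\chi_+(y)$ be smooth with $0\le\chi_+\le1$, equal to $0$ for $y\le-1$ and to $1$ for $y\ge1$. Set
\[
 V^\flat=V^b+\chi_+V^++(1-\chi_+)V^- .
\]
Then $LV^\flat=0$ for $|y|\ge R$, and $V^\flat-V^0=O_{1/2}$. The waves are orthogonal to $V^b$, so $\G(V^\flat)=\G(V^0)+O_1$. By Lemma~\ref{lem:waves}(i), the real parts of both backgrounds exceed $c\langle x\rangle^{-\gamma}$ for small $|t|$. Since $\langle x\rangle\le Cx_*\langle y\rangle$, it follows that
\begin{equation}\label{eq:lower}
 |V^\flat|\ge c\,\delta^{1/2}\langle y\rangle^{-1}\qquad\text{for all }y\in\R .
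\end{equation}

\step{Step 3. Solve the conservation laws for the Gram data.}
Call a $7$-tuple $\mathfrak g$ of smooth functions \emph{admissible} if $\mathfrak g-\G(V^\flat)$ is $O_1$ and is supported in $|y|\le R$. For admissible data, each $\cC_l$ is $O_1$ and is supported in $|y|\le R$. We claim that some admissible $\mathfrak g$ has $\cC_1=\dots=\cC_4=0$.

Let $f$ be a linear differential expression in $\mathfrak g$, and let $f^\pm$ be its values for $\G(V^\pm)$. Put
\[
 \I(f)=\int_{-\infty}^0(f-f^-)\,dy+\int_0^\infty(f-f^+)\,dy,\qquad[f]=f^+(0)-f^-(0).
\]
The integrals converge by \eqref{eq:tails}. We have $\I(f_y)=[f]$, $\I(yf_y)=-\I(f)$ and $\I(f_s)=\I(f)_s$. The waves are free, so $\Phi^\pm=\cC_l^\pm=0$, and thus $\I(\cC_l)=\int\cC_l$. At $y=0$ the first correction in \eqref{eq:waveform} changes neither the modulus nor, to first order, the wave number. This gives
\begin{equation}\label{eq:jumps}
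\begin{gathered}
 [J]=\delta(\kappa B_e-B)+O_3,\qquad[\tilde J]=\delta(B-\kappa^3B_e)+O_3,\\
 [K-\tilde\rho]=2\delta(B-\kappa^2B_e)+O_3,\qquad[H],\ [\Lambda],\ [\rho_y]=O_2 .
\end{gathered}
\end{equation}
Write
\[
 M=\I(\rho),\qquad Q=\I(\tilde\rho),\qquad P=\I(y\rho),\qquad\mathsf h=\I(H).
\]
For $\G(V^\flat)$ these equal $M^0,Q^0,0,0$ up to $O_1$; for $P$ we use that $|U|^2$ is even. By adding fixed bump functions with $O_1$ coefficients to $\rho,\tilde\rho,H$, we can give them any values of this form.

\emph{The charges.} We have
\[
 \int\cC_1=[J]+\tfrac\delta2\bigl(\partial_s+\tfrac2\sigma-1\bigr)M,\qquad
 \int\cC_2=[\tilde J]+\tfrac\delta2\bigl(\partial_s+\tfrac2\sigma-1\bigr)Q .
\]
By \eqref{eq:ode}, \eqref{eq:balance} and \eqref{eq:jumps}, both integrals vanish for suitable $M=M^0+O_2$ and $Q=Q^0+O_2$. Fix these, and let $P=O_1$ be arbitrary for the moment. Subtract $\int_{-\infty}^y\cC_1$ from $J$ and $\int_{-\infty}^y\cC_2$ from $\tilde J$. The data remain admissible, and now $\cC_1=\cC_2=0$.

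\emph{The momentum.} The identity $\int y\,\cC_1=0$ reads $\I(J)=\frac\delta2(\partial_s+\frac2\sigma-2)P$. Hence
\[
 \int\cC_3=[K-\tilde\rho-\delta H]+\delta M+\tfrac\delta2\bigl(\partial_s+\tfrac2\sigma\bigr)\Bigl(\delta\bigl(\partial_s+\tfrac2\sigma-2\bigr)P\Bigr).
\]
By the third relation in \eqref{eq:balance}, the first two terms add up to a fixed function that is $O_3$. Two applications of \eqref{eq:ode} give $P=O_1$ with $\int\cC_3=0$. This fixes $\rho,\tilde\rho,J,\tilde J$, and the integral vanishes for every admissible choice of $H,\Lambda,K$. By \eqref{eq:Phi}, adding $k$ to $K$ adds $\frac{p+3}{p+1}k_y$ to $\cC_3$. So for every admissible $H$, an admissible change of $K$ gives $\cC_3=0$.

\emph{The energy.} In this paragraph $O_2$ denotes functions that do not depend on the choice of $H$. Note that $P$ and $\I(yJ)$ are $O_1$. The identity $\int y\,\cC_3=0$ and formula \eqref{eq:Phi} give
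\[
 2\I(\Phi)+\I(K)-Q=\delta\mathsf h+O_2,\qquad(p+1)\I(\Phi)-\I(K)-Q=\delta\mathsf h+O_2 .
\]
Solving these two equations, we find
\[
 \I(2\Phi-K-\tilde\rho)=-\frac{2(p-1)}{p+3}Q+\frac{5-p}{p+3}\,\delta\mathsf h+O_2 .
\]
Since $Q_s$ and $[\Lambda]$ are $O_2$,
\[
 \int\cC_4=\frac{5-p}{p+3}(\delta\mathsf h)_s+\Bigl(\frac2\sigma-1\Bigr)\delta\mathsf h+O_2 .
\]
By \eqref{eq:ode}, this vanishes for some $\mathsf h=O_1$. Choose $H$ accordingly, then correct $K$ as above, and finally subtract $\frac12\int_{-\infty}^y\cC_4$ from $\Lambda$. The function $\Lambda$ occurs only in $\cC_4$, so the claim is proved.

\step{Step 4. Realize the corrected data by a field.}
We now use $\eta=1/s$ as the time variable. Since $\delta=ae^{-(2-1/a)/\eta}$, a function that is $O_k$ with $k>0$ vanishes to infinite order at $\eta=0$. We extend such functions, and $\delta$ itself, by zero to $\eta\le0$.

The field $V^0$ satisfies the hypotheses of Lemma~\ref{lem:gram} with $y_0=-2$. Indeed, $V^0$ is real, so the real and the imaginary vectors in \eqref{eq:ten} can be treated separately. The $\eta$-derivatives point along $(-\sin\eta,\cos\eta)$, and the other vectors along $(\cos\eta,\sin\eta)$. The required independence then follows from Lemma~\ref{lem:profile}(d).

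As $\eta_1\to0$, the field
\[
 \widehat V=V^0+\chi(\eta/\eta_1)(V^\flat-V^0)
\]
converges to $V^0$ in $C^\infty$ on compact sets. Fix $\eta_1$ small, so that $\widehat V$ also satisfies the hypotheses. Let $g=\chi(\eta/\eta_2)(\mathfrak g-\G(V^\flat))$, with the entries $H$ and $\Lambda$ multiplied by $ds/d\eta=-\eta^{-2}$. Then $g\to0$ in $C_0^\infty(\Sigma)$ as $\eta_2\to0$. For small $\eta_2<\eta_1/2$, Lemma~\ref{lem:gram} gives $w$, which we extend by zero to $|y|\ge R$. Put $V=\widehat V+w$. For $0<\eta\le\eta_2$,
\begin{equation}\label{eq:realized}
 \G(V)=\mathfrak g,\qquad V=V^\flat\ \text{ for }|y|\ge R .
\end{equation}
By taking $\eta_1$ and then $\eta_2$ small, we can make $V$ as close to $V^0$ as we wish in $C^1$ on any given compact set.

Since $\partial_s=-\eta^2\partial_\eta$, the functions $G=-LV$ and $\Phi=G\cdot V/(p+1)$ are smooth on $\R\times[-\eta_2,\eta_2]$. They vanish for $|y|\ge R$. By Step~3 and \eqref{eq:realized}, for $0<\eta\le\eta_2$,
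\begin{equation}\label{eq:compat}
 G\cdot V=(p+1)\Phi,\qquad G\cdot iV=G\cdot i\Omega V=0,\qquad G\cdot V_y=\Phi_y,\qquad G\cdot V_\eta=\Phi_\eta .
\end{equation}

\step{Step 5. Define the potential.}
For $z\ne0$, let $\Theta(z)$ be the norm of the two components of $z$ that carry $U_2^+$, divided by $|z|$. This function is invariant under dilations and under $\T^2$. The value $\Theta(V^0)=U_2^+/|U|$ is positive, and it tends to zero as $|y|\to\infty$ because $\alpha_2>\alpha_1$. Choose $\epsilon>0$ and $R_1>R$, depending only on $U$, such that
\[
 \Theta(V^0)\ge4\epsilon\ \text{ for }|y|\le R,\qquad\Theta(V^0)\le\epsilon\ \text{ for }|y|\ge R_1 .
\]
By \eqref{eq:tails} and \eqref{eq:lower}, $|V^b-V^0|\le C\delta^{1/2}|V^\flat|$ on the whole line. Hence
\begin{equation}\label{eq:outside}
 \Theta(V)\le2\epsilon\qquad\text{for }|y|\ge R_1\text{ and small }\eta>0 .
\end{equation}

Let $D=[-R_1-1,R_1+1]\times[-1,1]$. We check that
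\[
 \T^2\times D\ni(\tau,y,\eta)\longmapsto\tau V^0(y,\eta)/|V^0(y,\eta)|
\]
is an embedding. It is an immersion because $V^0,iV^0,i\Omega V^0,V^0_y,V^0_\eta$ are independent. The ratios $U_2^\pm/U_1^\pm$ can be read from the image point. They determine $|y-2|$ and $|y+2|$, and hence $y$. The components $U_1^+\cos\eta$ and $U_2^+\cos\eta$ are positive and have consecutive indices $\nu_j$, so their phases determine $\tau$. Then $\eta$ is determined too.

In Step~4 take $V$ so close to $V^0$ in $C^1(D)$ that it also gives an embedding, and $\Theta(V)>3\epsilon$ for $|y|\le R$. Let $z$ range over the vectors orthogonal to $V,iV,i\Omega V,V_y,V_\eta$ at $(y,\eta)$. By the tubular neighbourhood theorem, for small $\epsilon_1$ the map
\[
 (\lambda,\tau,y,\eta,z)\longmapsto\lambda\tau\bigl(V(y,\eta)+z\bigr),\qquad\lambda>0,\quad\tau\in\T^2,\quad(y,\eta)\in\operatorname{int}D,\quad|z|<\epsilon_1,
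\]
is a diffeomorphism onto an open cone. We may also assume that $\Theta>3\epsilon$ on the part of this cone with $|y|\le R$. On the cone define
\[
 W\bigl(\lambda\tau(V+z)\bigr)=\lambda^{p+1}\,\chi(2\eta/\eta_2)\,\chi(4|z|/\epsilon_1)\,\bigl(\Phi+G\cdot z\bigr),
\]
and set $W=0$ elsewhere. The right side vanishes unless $|y|\le R$, $|\eta|\le\eta_2$ and $|z|\le\epsilon_1/2$. Thus $W$ is a $\T^2$-invariant potential of degree $p+1$, and it vanishes near every point where $\Theta\le2\epsilon$.

Let $\eta>0$ be small. For $|y|\le R_1$, the vectors $\nabla W(V)$ and $G$ have the same inner product with each $z$, by construction. By \eqref{eq:compat} they also have the same inner products with $V,iV,i\Omega V,V_y,V_\eta$. Therefore $\nabla W(V)=G$. For $|y|\ge R_1$ both vectors vanish, by \eqref{eq:outside}. This proves \eqref{eq:reduced} for all $y\in\R$ and all large $s$.

\step{Step 6. Properties of the solution.}
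Define $u$ by \eqref{eq:ansatz}. It is a smooth solution of \eqref{eq:system} on some interval $[t_0,0)$. For $y\ge R$ it equals $u^+$ plus a Schwartz function, and for $y\le-R$ it equals $u^-$ plus a Schwartz function. Lemma~\ref{lem:waves} gives the decay in (i). It also shows that $u$, $u_t$ and $u_{xx}$ are continuous in time with values in $X^1$, and in $X^1_q$ if $\gamma q>1$. So $u$ is the mild solution with datum $u(t_0)$.

If $\gamma=0$, then $S(t)\psi_+=1$ and $S(t)\psi_--\psi_-$ is Schwartz. Hence $u(t)-e$ is Schwartz for $e=(b_+,0,\dots,0)$. Since $\Theta(e)=0$, we have $\nabla W(e)=0$.

On $|y|\le1$ the field $V$ stays $C^1$-close to $V^0$. This gives
\[
 |u(t,x_*)|\ge cN^{1/\sigma},\qquad\|u_x\|_2\ge cN^{1/\sigma+1/2},\qquad\int_{|x-x_*|\le1}|u|^2\ge cN^{2/\sigma-1}.
\]
The matching upper bound on $\|u_x\|_2$ follows from the $C^1$ bound on $V$ for $|y|\le R$, from \eqref{eq:tails}, and from Lemma~\ref{lem:waves} with $A=2x_*$. Since $N=|t|^{-a}$ and $\sigma<2$, this proves (ii).
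\end{proof}

\section{The net mass transfer method in $L^r$}

The net mass transfer function and the cancellation \eqref{eq:cancel} with $r=2$ are from \cite{A}. We adapt the exponent to the decay of the datum, and use the cancellation a second time to bound the mass gained by each unit interval. For $2<q\le\infty$ put
\[
 r=\frac{2q}{q+2}\in(1,2],\qquad\mu_q=\frac{2r-1}{r-1}=\frac{3q-2}{q-2}.
\]

\begin{lemma}[Mass gained by unit intervals]\label{lem:transfer}
Assume \eqref{eq:H}, and let $u\in C([0,T);X^1_q)$ be a mild solution. Put $F(t)=-\int_0^tj(s)\,ds$ and
\[
 \Delta_k(t)=F(t,k+1)-F(t,k)=\int_k^{k+1}\bigl(|u(t)|^2-|u_0|^2\bigr)\,dx .
\]
Then
\begin{align}
 \|F(t)\|_r&\le2\|u_0\|_q\int_0^t\|u_x(s)\|_2\,ds,\label{eq:Fr}\\
 \sum_{k\in\Z}|\Delta_k(t)|^\mu&\le C\|F(t)\|_r^{2\mu/\mu_q}\qquad\text{for every }\mu\ge3,\label{eq:Delta}
\end{align}
where $C$ depends only on $\mu$, $q$ and $\|u_0\|_q$.
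\end{lemma}
\begin{proof}
Write $n=|u|^2$ and $n_0=|u_0|^2$. By H\"older's inequality $j\in C([0,T);L^r)$, so $F\in C^1([0,T);L^r)$. By \eqref{eq:continuity}, $F_x=n-n_0$. Thus $F(t)$ is Lipschitz and tends to zero at both ends of the line.

The exponents $q/2$ and $r/(2r-2)$ are conjugate. Hence $(n+n_0)|F|^{2r-2}$ is integrable. The function $\Gamma=|F|^{2r-2}F/(2r-1)$ vanishes at infinity and has $\Gamma_x=(n-n_0)|F|^{2r-2}$. Therefore
\begin{equation}\label{eq:cancel}
 \int n|F|^{2r-2}\,dx=\int n_0|F|^{2r-2}\,dx\le\|u_0\|_q^2\|F\|_r^{2r-2}.
\end{equation}
It follows that
\[
 \Bigl|\frac d{dt}\|F\|_r^r\Bigr|\le2r\bigl\||F|^{r-1}u\bigr\|_2\|u_x\|_2\le2r\|u_0\|_q\|F\|_r^{r-1}\|u_x\|_2 .
\]
Since $F(0)=0$, this gives \eqref{eq:Fr}.

Next, $|\Delta_k|^{2r-1}\le C|\Gamma(k+1)-\Gamma(k)|$. Summing over $k$ and using \eqref{eq:cancel} again,
\[
 \sum_k|\Delta_k|^{2r-1}\le C\int(n+n_0)|F|^{2r-2}\,dx\le2C\|u_0\|_q^2\|F\|_r^{2r-2}.
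\]
The inclusion $\ell^{2r-1}\subset\ell^\mu$ gives \eqref{eq:Delta}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:global} and Proposition~\ref{prop:rate}}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:global}]
Replacing $p$ by $\max(p,3)$, we may assume $3\le p<5$. Put
\[
 \mu=\frac{p+3}{5-p}\ge3,\qquad Y(t)=1+\int_0^t\|u_x(s)\|_2\,ds .
\]
The condition $p\le p_c(q)$ is equivalent to $\mu\le\mu_q$; it is used only at the end. Fix $T>0$ and work with $0\le t\le T$ inside the lifespan. Negative times are treated in the same way. Constants may depend on $W$, $q$, $T$ and a bound for the $X^1_q$ norm of $u_0$.

\step{Step 1. Comparison with the flow without dispersion.}
Let $b$ solve $b_t=i\nabla W(b)$ with $b(0)=u_0$. Phase invariance gives $|b|=|u_0|$. Differentiating in $x$ then gives $\|b_x\|_2\le C$, and $b\in C^1([0,T];X^1_q)$. Put
\[
 w=u-b,\qquad D=\nabla W(u)-\nabla W(b).
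\]
Duhamel's formula can be written as
\[
 w(t)=(S(t)-I)u_0+i\int_0^t(S(t-s)-I)\nabla W(u(s))\,ds+i\int_0^tD(s)\,ds .
\]
By Lemma~\ref{lem:local}, the first two terms are continuous in $H^1$. On a compact part of the lifespan, $|D|$ is bounded by a multiple of $|w|$. Gronwall's inequality at each $x$ shows that $w$ is continuous in $L^2$. Hence $w$ and $D$ are continuous in $H^1$, and $w_t=iu_{xx}+iD$ is continuous in $H^{-1}$.

\step{Step 2. Relative mass and relative energy.}
Let $\mathcal R=W(u)-W(b)-\nabla W(b)\cdot w$. The regularity from Step~1 justifies, by mollification in $x$, the identities
\begin{align*}
 \tfrac12\tfrac d{dt}\|w\|_2^2&=\int\bigl(iu_x\cdot b_x+iD\cdot w\bigr)\,dx,\\
 \tfrac12\tfrac d{dt}\|u_x\|_2^2&=\int u_x\cdot i\partial_x\nabla W(u)\,dx,\\
 \tfrac d{dt}\int\mathcal R\,dx&=\int u_x\cdot iD_x\,dx+\int b_t\cdot\bigl(D-\nabla^2W(b)w\bigr)\,dx .
\end{align*}
In the difference of the last two lines, the terms containing $u_x$ combine to $\int u_x\cdot i\partial_x\nabla W(b)$, which is at most $C\|u_x\|_2$. By \eqref{eq:H}, treating $|w|\le1$ and $|w|\ge1$ separately,
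\[
 |\mathcal R|+|D\cdot w|+|D-\nabla^2W(b)w|\le C(|w|^2+|w|^{p+1}).
\]
With $\mathcal E=\|u_x\|_2^2+\|w\|_2^2$ and $\Pi=\int|w|^{p+1}$, we obtain
\begin{equation}\label{eq:relative}
 \|w(t)\|_2^2\le C+C\int_0^t(\mathcal E+\Pi)\,ds,\qquad
 \mathcal E(t)\le C+C\,\Pi(t)+C\int_0^t(\mathcal E+\Pi)\,ds .
\end{equation}

\step{Step 3. Control the potential energy by the mass transfer.}
Let $I_k=[k,k+1]$ and $m_k=\int_{I_k}|w|^2$. We have $\|w\|_{L^\infty(I_k)}^2\le m_k+2m_k^{1/2}\|w_x\|_{L^2(I_k)}$. Young's inequality gives, for every $\varepsilon>0$,
\[
 \int_{I_k}|w|^{p+1}\le\varepsilon\|w_x\|_{L^2(I_k)}^2+C_\varepsilon(m_k+m_k^\mu).
\]
Since $|b|=|u_0|$, we have $m_k\le2|\Delta_k|+4\|u_0\|_\infty^2$. So either $m_k\le8\|u_0\|_\infty^2$ or $m_k\le4|\Delta_k|$. In both cases $m_k^\mu\le C(m_k+|\Delta_k|^\mu)$. Summing over $k$ and applying Lemma~\ref{lem:transfer},
\[
 \Pi\le2\varepsilon\|u_x\|_2^2+C_\varepsilon\bigl(\|w\|_2^2+Y^{2\mu/\mu_q}\bigr).
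\]
Insert this in \eqref{eq:relative} with $\varepsilon$ small, and use the first inequality there for the term $\|w(t)\|_2^2$. Since $Y$ is increasing, Gronwall's inequality gives
\begin{equation}\label{eq:apriori}
 \mathcal E(t)\le C\,Y(t)^{2\mu/\mu_q},\qquad\text{and in particular}\qquad Y'\le C\,Y^{\mu/\mu_q}.
\end{equation}

If $\mu\le\mu_q$, then $Y$ stays bounded for $t\le T$. Hence $w$ is bounded in $H^1$, and $u=b+w$ is bounded in $X^1_q$, uniformly for data in a bounded set. Lemma~\ref{lem:local} gives global existence and Lipschitz dependence.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Proposition~\ref{prop:rate}]
Estimate \eqref{eq:apriori} holds for every $3\le p<5$. Take $q=\infty$, so that $\mu_q=3<\mu$. Since $T$ is the maximal time, \eqref{eq:apriori} forces $Y(t)\to\infty$ as $t\uparrow T$. Integrating $Y'\le CY^{\mu/3}$ from $t$ to $T$ gives
\[
 Y(t)\ge c\,(T-t)^{-3/(\mu-3)},\qquad\frac3{\mu-3}=\frac{3(5-p)}{4(p-3)} .
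\]
In Theorem~\ref{thm:blowup} with $\gamma=0$ we have $a=\frac{p-1}{2(p-3)}$, so $\|u_x(t)\|_2\asymp|t|^{-\frac{p+3}{4(p-3)}}$. Its time integral is comparable to $|t|^{-\frac{3(5-p)}{4(p-3)}}$ as $t\uparrow0$.
\end{proof}

\end{document}
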